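\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}

\title{Secant bundles and monodromy around the wobbly divisor}
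\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson recently counted the fixed points of the monodromy of multi-vortex moduli spaces along loops of rank two bundles on a curve $C$, as a model for multi-monopole wall-crossing on $S^1\times C$. We give a short proof of his theorem. The vanishing statement follows from Serre duality. For the other statements we fix one line sub-bundle and vary the extension class. The remaining multi-vortices then form a vector bundle over a symmetric power of $C$. Its smoothness leaves just one singular point to examine, which a Riccati equation shows to be a node. Its connectedness turns a single transposition into the full symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main theorem of \cite{W}, on wall-crossing for the Seiberg--Witten equations with two spinors. We first recall the moduli spaces and monodromy maps involved, then state the theorem and compare the two proofs.

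\subsection{Multi-vortices and the wobbly locus}

Fix a smooth complex projective curve $C$ of genus $g\geq2$, with canonical bundle $K$ and degree $d$ Jacobian $J^d$. The letter $E$ always denotes a holomorphic $\SL(2,\C)$-bundle on $C$. By work of Doan \cite{Doan}, multi-monopoles on $S^1\times C$ with product parameters are described by the \emph{multi-vortex moduli space}
\[
\M^d(E)=\left\{(L,\alpha,\beta)\ \middle|\
\begin{array}{l}
L\in J^d,\quad 0\neq\alpha\in H^0(L\otimes E),\\
\beta\in H^0(K\otimes L^{-1}\otimes E^*),\quad\beta\alpha=0
\end{array}\right\}\Big/\C^*.
\]
Forgetting $\beta$ gives a map to the Quot scheme $\N^d(E)$ of invertible subsheaves $F=\alpha(L^{-1})\subset E$ of degree $-d$. Its expected dimension is
\[
n=2d+1-g.
\]

Write $\MM^s\subset\MM^{ss}$ for the moduli spaces of stable and semi-stable $\SL(2,\C)$-bundles. Following Pal and Pauly \cite{PP}, let $\W_k^0$ be the locus of semi-stable bundles having a line sub-bundle $F$ of degree $1-k$ with $h^0(K\otimes F^2)>0$, and let $\W_k\subset\MM^{ss}$ be its closure. The union of $\W_1,\dots,\W_g$ is the \emph{wobbly divisor}.

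\subsection{Counting fixed points of the monodromy}

A loop $E_t$ of holomorphic structures on the smooth $\SL(2,\C)$-bundle over $C$ is \emph{admissible} when every $\M^d(E_t)$ is compact. These spaces are then the fibres of a smooth bundle $\mathbf M\to S^1$, and a connection on it has a monodromy map $\Upsilon$. A fixed point of $\Upsilon$ traces out a closed horizontal curve, whose projection to $J^d$ has a class $\gamma\in\pi_1(J^d)=H^1(C;\Z)$. For the spin$^c$ structure $\mathfrak s=(d,\gamma)$, let $\#\Fix_{\mathfrak s}(\Upsilon)$ be the total index of the fixed points of class $\gamma$. The sum over all $\gamma$ is the Lefschetz number $\#\Fix(\Upsilon)$. Wilson conjectures that $\#\Fix_{\mathfrak s}(\Upsilon)$ counts multi-monopoles in the adiabatic limit, and his main result is the following.

\begin{theorem}[{\cite[Thm.~1.4]{W}}]\label{main}
Let $g\geq2$. Put $\delta=1$ if $g$ is odd and $\delta=0$ if $g$ is even.
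\begin{enumerate}
\item For $d<(g-1)/2$ and for $d>3(g-1)/2$, every admissible loop has $\#\Fix_{\mathfrak s}(\Upsilon)=0$ for every $\mathfrak s=(d,\gamma)$.
\item Let $g=2d+1$. For $E\in\MM^{ss}\setminus\W_{d+1}$, the space $\M^d(E)$ is the set of maximal line sub-bundles of $E$ and has $2^g$ elements. These sets form a covering of $\MM^{ss}\setminus\W_{d+1}$ with monodromy group $S_{2^g}$. Every integer $0\leq k\leq2^g$ other than $2^g-1$ equals $\#\Fix(\Upsilon)$ for some admissible loop.
\item Let $d=g-1$. Each of the $2^{2g}$ irreducible components of $\W_g$ is encircled by an admissible loop, bounding a small transverse disk, for which
\[
\#\Fix(\Upsilon)=(-1)^{g-1}2^g\binom{2g-2}{g-1}-2\delta.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The statement printed in \cite{W} has weak inequalities in part 1 and allows $k=2^g-1$ in part 2. We omit these cases because they are false. When $d$ equals $(g-1)/2$ or $3(g-1)/2$, a constant admissible loop has Lefschetz number $2^g$ by Lemma~\ref{euler}. Also, no permutation moves exactly one point.
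\end{remark}

Parts 2 and 3 will come from a single construction, which also covers the degrees between them.

\begin{theorem}\label{node}
Let $(g-1)/2\leq d\leq g-1$, and let $L\in J^d$ satisfy $h^0(K\otimes L^{-2})=1$. A general extension $E_0$ of $L$ by $L^{-1}$ is the centre of a holomorphic disk of stable bundles $E_t$ with the following properties. The union of the spaces $\N^d(E_t)$ is a complex manifold, on which the function $t$ has exactly one critical point. This point is $L^{-1}\subset E_0$, and it is non-degenerate. Circles around $t=0$ are admissible, with
\begin{equation}\label{count}
\#\Fix(\Upsilon)=(-1)^{g-1}2^g\binom{2g-2}{n}-2\delta.
\end{equation}
\end{theorem}

Such an $L$ exists for each of these $d$: take a square root of $K(-D)$, where $D$ is a general effective divisor of degree $2g-2-2d\leq g-1$.

\subsection{Comparison with earlier work}

For parts 2 and 3, Wilson starts from a general point of a component of the wobbly divisor. He isolates the singular multi-vortex using Nollau's theorem that such a bundle has only one sub-bundle $F$ with $h^0(K\otimes F^2)>0$ \cite[Thm.~B]{Nollau}, which rests on Brill--Noether dimension estimates. He proves smoothness of the total space using the Lagrangian property of the nilpotent cone, and identifies the singularity by second order obstruction theory. Part 2 also needs a $2$-transitivity theorem of Ballico (see \cite[Prop.~4.2]{W}).

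Here the theorems of Nollau and Ballico are replaced by the facts that the total space of one vector bundle is smooth and irreducible (Lemma~\ref{secant}). The local analysis is replaced by integrating one equation over $C$. We need neither Higgs bundles nor the structure theory of the wobbly divisor. The outside inputs are basic properties of Quot schemes and of $\MM^{ss}$, Grothendieck--Riemann--Roch, generic smoothness, the implicit function theorem and the Picard--Lefschetz formula.

For part 1, the argument in \cite{W} is that non-compactness occurs in complex codimension greater than one. This leaves out the case where $g$ is even and $d=3g/2-1$, in which it occurs along the divisor $\W_{g/2}$. That case is treated separately for $g=2$ in \cite[\S5.4]{W}. The duality argument below treats all cases at once.

\subsection{Acknowledgements}

The plan of finding one node and applying Picard--Lefschetz theory is Wilson's, and the quadratic form \eqref{form} appears in his proof. He also mentions the symmetry $d\leftrightarrow2g-2-d$, as a prediction of gauge theory. The correspondence between sub-bundles of an extension and secant spaces is due to Lange and Narasimhan \cite{LN}, and secant bundles were used to study extension spaces by Bertram \cite{Bertram}. Describing sub-bundles by a Riccati equation is classical. Computing a monodromy group from transitivity and a transposition is the method of Harris \cite{Harris}. Two known facts are reproved for completeness: Lemma~\ref{euler} condenses Thakar's calculation \cite[Thm.~1.1]{Thakar} (compare \cite{Oxbury}), and the first step of Lemma~\ref{complement} recovers an inclusion from \cite{PP}.

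\subsection{AI disclosure}

This article was written by Claude, an AI system.

\section{Obstructions and non-compactness}

In this section we express compactness of $\M^d(E)$ in terms of tangent spaces of $\N^d(E)$. Part 1 of Theorem~\ref{main} follows at once. No stability assumption is made.

\subsection{The obstruction space}

The Zariski tangent space of $\N^d(E)$ at $F$ is $\Hom(F,E/F)$. The Serre dual of the obstruction space $\Ext^1(F,E/F)$ is
\[
\Ob(F)=\Hom(E/F,K\otimes F),
\]
which equals $H^0(K\otimes F^2)$ when $F$ is a sub-bundle. Riemann--Roch gives
\begin{equation}\label{tangent}
\dim T_F\N^d(E)=n+\dim\Ob(F).
\end{equation}
Call $F$ \emph{obstructed} if $\Ob(F)\neq0$, and call $E$ \emph{$d$-regular} if $\N^d(E)$ has no obstructed point. Since $\Ob(F)$ is the space of all $\beta$ with $\beta\alpha=0$, it is the fibre of $\M^d(E)\to\N^d(E)$ over $F$. Thus $\M^d(E)$ is compact exactly when $E$ is $d$-regular, and then $\M^d(E)=\N^d(E)$.

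We use the following standard facts about a family of bundles \cite[\S2.2]{HL}. The relative Quot scheme is proper over the base, and is smooth over the base of relative dimension $n$ at unobstructed points. The obstructed points form a closed subset, by semicontinuity. In particular, $d$-regularity is a Zariski open condition.

\subsection{Serre duality and vanishing}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
If $d<(g-1)/2$ then $n<0$. By \eqref{tangent}, $\N^d(E)$ is empty for every $d$-regular $E$, so there are no fixed points.

Let $d>3(g-1)/2$ and put $d'=2g-2-d<(g-1)/2$. Identify $E^*$ with $E$ by the determinant. Then $E$ fails to be $d$-regular exactly when, for some $L\in J^d$, there are non-zero sections
\[
\alpha\in H^0(L\otimes E),\qquad\beta\in H^0(K\otimes L^{-1}\otimes E),\qquad\alpha\wedge\beta=0.
\]
Exchanging $\alpha$ and $\beta$ shows that $d$-regularity is equivalent to $d'$-regularity. Along an admissible loop, $\N^{d'}(E_t)$ is therefore empty. By Serre duality, $H^1(L\otimes E_t)=0$ for all $t$ and all $L\in J^d$. So the spaces $H^0(L\otimes E_t)$ form a vector bundle over $S^1\times J^d$, whose projectivisation is $\mathbf M$.

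Choose a constant vector field $\xi$ on $J^d$ whose time one flow is a non-trivial translation, and lift $\partial_t+\xi$ to $\mathbf M$. This defines a connection whose monodromy covers that translation, and so has no fixed points. Any other connection is joined to this one by a line segment, and $\gamma$ is locally constant on the fixed point set of the resulting isotopy. Homotopy invariance of the fixed point index gives $\#\Fix_{\mathfrak s}(\Upsilon)=0$.
\end{proof}

\subsection{The Euler characteristic}

\begin{lemma}\label{euler}
If $E$ is $d$-regular and $n\geq0$, then $\chi(\N^d(E))=(-1)^{g-1}2^g\binom{2g-2}{n}$.
\end{lemma}

\begin{proof}
Put $r=2(d+1-g)$. Using a normalised Poincar\'e bundle, choose a map $A\to B$ of vector bundles on $J^d$ computing the cohomology of the bundles $L\otimes E$. Grothendieck--Riemann--Roch gives $\ch(A-B)=r-2\theta$, where $\theta$ is the theta class and $\int\theta^g=g!$. Hence $c(A-B)=\exp(-2\theta)$.

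On the bundle $\PP A$ of lines in $A$, the induced section of $B(1)$ has zero scheme $\N=\N^d(E)$. It vanishes transversely, since $\N$ is smooth of dimension $n$. Writing $h=c_1(\OO(1))$, we get
\[
c(T\N)=c\big((A-B)(1)\big)=\sum_j\frac{(-2\theta)^j}{j!}(1+h)^{r-j}.
\]
For $0\leq j\leq n$, the push-forward of $h^{n-j}\cap[\N]$ to $J^d$ is $c_{g-j}(B-A)$, so that $\int_\N h^{n-j}(2\theta)^j/j!=2^g\binom gj$. Therefore $\chi(\N)$ is the coefficient of $y^n$ in
\[
2^g\sum_j\binom gj(-y)^j(1+y)^{r-j}=2^g(1+y)^{r-g}.
\]
Finally, $\binom{r-g}{n}=(-1)^n\binom{2g-2}{n}$ and $n\equiv g-1\pmod 2$.
\end{proof}

\section{Deformation theory of extensions}\label{extensions}

This section proves Theorem~\ref{node}. Fix a line bundle $L$ of degree $d\geq1$. The vector space $V=H^1(L^{-2})$ has dimension $2d+g-1$ and carries the universal family of extensions
\[
0\to L^{-1}\to E_e\to L\to0,\qquad e\in V.
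\]
We study first the points of $\N^d(E_e)$ other than $L^{-1}$, and then $L^{-1}$ itself.

\subsection{The secant bundle}

For $0\leq m\leq d$, consider the open subscheme
\[
\Sigma_m=\{(e,F): e\in V,\ F\in\N^m(E_e),\ F\neq L^{-1}\text{ as subsheaves}\}
\]
of the relative Quot scheme.

\begin{lemma}\label{secant}
$\Sigma_m$ is the total space of a vector bundle of rank $d+m$ over the symmetric power $C^{(d+m)}$. In particular, it is smooth and irreducible of dimension $2(d+m)$.
\end{lemma}

\begin{proof}
Let $(e,F)\in\Sigma_m$. For degree reasons $F$ is not contained in $L^{-1}$, so it projects isomorphically onto $L(-Z)\subset L$ for an effective divisor $Z$ of degree $d+m$. The quotient $Q=E_e/F$ is then an extension
\[
0\to L^{-1}\to Q\to L|_Z\to0.
\]
Conversely, given $Z$ and any such extension, the fibre product $E=Q\times_{L|_Z}L$ is an extension of $L$ by $L^{-1}$, and $F=\ker(E\to Q)$ is a copy of $L(-Z)$. Neither kind of extension has non-trivial automorphisms, because $\Hom(L,L^{-1})=\Hom(L|_Z,L^{-1})=0$. The two constructions are mutually inverse and apply to families over any base. They identify $\Sigma_m$ with the vector bundle whose fibre over $Z$ is $\Ext^1(L|_Z,L^{-1})=H^0(L^{-2}(Z)|_Z)$.
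\end{proof}

\begin{cor}\label{generic}
For general $e\in V$, the bundle $E_e$ is stable and every point of $\N^d(E_e)$ other than $L^{-1}$ is unobstructed.
\end{cor}

\begin{proof}
If $E_e$ is not stable, it has an invertible subsheaf of degree zero, so $e$ is in the image of $\Sigma_0$. But $\dim\Sigma_0=2d<\dim V$. Next, a general $e$ is a regular value of $\Sigma_d\to V$, by generic smoothness. The tangent spaces of the fibre $\N^d(E_e)\setminus\{L^{-1}\}$ then have dimension $4d-(2d+g-1)=n$, and \eqref{tangent} applies.
\end{proof}

\subsection{The Riccati equation}

\begin{proof}[Proof of Theorem~\ref{node}]
Let $\sigma$ span $H^0(K\otimes L^{-2})$. Then $h^1(L^2)=1$ and $h^0(L^2)=n+1$. Each $e\in V=H^0(K\otimes L^2)^*$ defines a quadratic form
\begin{equation}\label{form}
q_e(z)=\langle e,\sigma z^2\rangle,\qquad z\in H^0(L^2).
\end{equation}
Evaluation at general points $p_0,\dots,p_n\in C$ gives linear coordinates on $H^0(L^2)$, once the fibres are trivialised. Taking $e$ to be the sum of the evaluations at these points gives $q_e(z)=\sum\sigma(p_i)z(p_i)^2$, which is non-degenerate. Hence $q_e$ is non-degenerate for general $e$. Fix such an $e$ which also satisfies Corollary~\ref{generic}.

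Represent $e$ by a form in $\Omega^{0,1}(L^{-2})$, and choose $\eta\in\Omega^{0,1}(L^2)$ with $\int_C\sigma\eta=1$. Let $E_t$ be the smooth bundle $L^{-1}\oplus L$ with Dolbeault operator
\[
\delbar_t=\begin{pmatrix}\delbar&e\\ t\eta&\delbar\end{pmatrix}.
\]
At $t=0$ this is the chosen extension, so $E_t$ is stable for small $t$. Let $\N$ be the relative Quot space of this family.

Points of $\N$ near $L^{-1}\subset E_0$ are sub-bundles transverse to the summand $L$, and so are graphs of smooth sections $x$ of $L^2$. For a local holomorphic section $u$ of $L^{-1}$ we have $\delbar_t(u,xu)=(exu,\,(t\eta+\delbar x)u)$. The graph of $x$ is therefore holomorphic exactly when
\begin{equation}\label{riccati}
\delbar x+t\eta=ex^2.
\end{equation}
This calculation is unchanged in the presence of holomorphic parameters, reduced or not, so \eqref{riccati} describes $\N$ locally as a complex space.

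The linearisation at the origin is $(x,t)\mapsto\delbar x+t\eta$. Since $[\eta]$ is a basis of $H^1(L^2)$, it is surjective with kernel $H^0(L^2)\oplus0$. Apply the holomorphic implicit function theorem in H\"older spaces; solutions are smooth by elliptic regularity. It shows that $\N$ is locally a manifold with coordinate $z\in H^0(L^2)$, and that $x=z+O(|z|^2)$. Now multiply \eqref{riccati} by $\sigma$ and integrate. The first term vanishes by Stokes' theorem, leaving
\[
t=\int_C\sigma ex^2=q_e(z)+O(|z|^3).
\]
So $z=0$ is a non-degenerate critical point of $t$. It is in particular isolated, so by \eqref{tangent} it has a neighbourhood in $\N$ containing no other obstructed point.

By Corollary~\ref{generic}, the central fibre has no other obstructed point either. The obstructed locus is closed and $t$ is proper, so after shrinking the disk there is no other obstructed point in $\N$. Thus $\N$ is a manifold, $t$ has one critical point, and $E_t$ is $d$-regular for $t\neq0$.

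In this situation the Picard--Lefschetz formula \cite[\S6]{Lamotke} states that $\Upsilon_*$ is the identity on $H_j$ for $j\neq n$, and is $a\mapsto a+\lambda(a)v$ on $H_n$. Here $v$ is the vanishing cycle and $\lambda=\pm\langle\,\cdot\,,v\rangle$, with $\lambda(v)=-2$ for even $n$ and $\lambda(v)=0$ for odd $n$. (For $n=0$ the local model is $t=z^2$, and $\Upsilon$ is a transposition.) The Lefschetz number is therefore $\chi(\N^d(E_t))-2\delta$, and Lemma~\ref{euler} gives \eqref{count}.
\end{proof}

\section{Monodromy around the wobbly divisor}

We now apply Theorem~\ref{node} at the two ends of its range to finish the proof of Theorem~\ref{main}.

\subsection{Loops around $\W_{d+1}$ when $g=2d+1$}

Here $d\geq1$ and $n=0$. Put $\Omega=\MM^{ss}\setminus\W_{d+1}$.

\begin{lemma}\label{complement}
$\Omega$ is the set of stable $d$-regular bundles. No bundle in $\Omega$ has a line sub-bundle of degree greater than $-d$.
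\end{lemma}

\begin{proof}
Suppose that a semi-stable $E$ has a line sub-bundle $F$ of degree $m-d$ with $m>0$. We show that $[E]\in\W_{d+1}$. The curve $p\mapsto K\otimes F(-mp)^2$ in $J^{g-1}$ is non-constant, so it meets the theta divisor, which is ample. Fix $p$ with $h^0(K\otimes F(-mp)^2)>0$. Take a coordinate $w$ centred at $p$ and a local frame of $E$ in which the inclusion $F(-mp)\to E$ is $(w^m,0)$. Reglue $E$ over a punctured disk around $p$ by the matrix
\[
\begin{pmatrix}1&0\\ sw^{-m}&1\end{pmatrix},\qquad s\in\C.
\]
The inclusion becomes $(w^m,s)$, so it vanishes nowhere when $s\neq0$. For small $s\neq0$ the new bundle is semi-stable, and thus lies in $\W^0_{d+1}$. Letting $s\to0$ gives $[E]\in\W_{d+1}$.

Consequently any $E\in\Omega$ is stable, and every $F\in\N^d(E)$ is a sub-bundle. Then $\Ob(F)=H^0(K\otimes F^2)=0$, because $E\notin\W^0_{d+1}$. Conversely, the stable $d$-regular bundles form an open set disjoint from $\W^0_{d+1}$, and hence from its closure.
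\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
For $E\in\Omega$, Lemmas~\ref{complement} and~\ref{euler} show that $\M^d(E)=\N^d(E)$ consists of $2^g$ reduced points, which are the maximal line sub-bundles. Universal families exist locally on $\MM^s$. Their relative Quot spaces are proper and \'etale over $\Omega$, and they glue to a covering because stable bundles are simple. Let $G$ be its monodromy group. Theorem~\ref{node} provides a loop in $\Omega$, based at some $E$, which acts as a transposition $(a\,b)$.

Write the sub-bundle $a$ as $L^{-1}\subset E$, and apply Section~\ref{extensions} to this $L$. The set $U=\{e\in V:E_e\in\Omega\}$ is Zariski open and contains the extension class of $E$. The pull-back of the covering to $U$ is the disjoint union of the section $L^{-1}$ and $\Sigma_d|_U$. The latter is Zariski open in the irreducible variety $\Sigma_d$, so it is connected. Hence the stabiliser of $a$ in $G$ acts transitively on the other points. Conjugating $(a\,b)$ by this stabiliser gives every transposition $(a\,c)$, and these generate $S_{2^g}$.

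Every loop in $\Omega$ lifts to a path of Dolbeault operators with gauge equivalent ends. The gauge group $C^\infty(C,\SL(2,\C))$ is connected, since $\SL(2,\C)$ is $2$-connected, so the path can be closed up within a gauge orbit. Thus every permutation is the monodromy of an admissible loop. A permutation of $2^g$ points can fix any number of them except $2^g-1$.
\end{proof}

\subsection{Loops around $\W_g$ when $d=g-1$}

If $\deg F=1-g$, then $h^0(K\otimes F^2)>0$ means that $F^{-2}\simeq K$. So $\W_g$ is the union, over the $2^{2g}$ square roots $L$ of $K$, of the closure $H_L$ of the locus of semi-stable extensions of $L$ by $L^{-1}$. Each $H_L$ is irreducible.

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Every square root $L$ of $K$ satisfies the hypothesis of Theorem~\ref{node}, with $\sigma=1$. This gives a disk $E_t$ centred on $H_L$, and \eqref{count} is the required count. It remains to see how the disk meets $\W_g$.

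If $E$ is close to $E_0$, any obstructed point of $\N^d(E)$ is a sub-bundle $F$ close to $L^{-1}$, by properness. It has $F^{-2}\simeq K$, so $F\simeq L^{-1}$. Thus near $E_0$ non-compactness occurs only along $H_L$, and $E_0$ lies on no other $H_{L'}$. In particular, the $H_L$ are the $2^{2g}$ components of $\W_g$.

For transversality, consider $0\to\OO\to L\otimes E_0\to K\to0$. Its coboundary $H^0(K)\to H^1(\OO)=H^0(K)^*$ is the bilinear form of $q_e$, so it is invertible. Therefore $H^0(L\otimes E_0)=H^0(\OO)$ and $H^1(L\otimes E_0)=H^1(K)$ are both lines. For $E\in\MM^s$ near $E_0$, the cohomology of $L\otimes E$ is then computed by a holomorphic $1\times1$ matrix $f(E)$. Non-zero sections of these bundles still vanish nowhere, so $H_L=\{f=0\}$ locally. The derivative of $f(E_t)$ at $t=0$ is the map $H^0(\OO)\to H^1(K)$ induced by $\frac{d}{dt}\delbar_t$, which sends $1$ to $[\eta]\neq0$. Hence $H_L$ is a smooth hypersurface at $E_0$ and the disk is transverse to it.
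\end{proof}

\end{document}
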